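\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\St}{\widetilde{\Sigma}}
\def \x {\times}
\def \eu{{\mathrm{e}}}

\begin{document}

\title[Non-holomorphic fibrations from double covers]
{Non-holomorphic fibrations \\ from double covers of products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Baykur's theorem on infinite families of surface bundles and Lefschetz fibrations whose total spaces have non-zero signature and are not complex. All the families come from one operation, a twist along one or two tori, applied to double branched covers of products of surfaces. The covers are built here, so no earlier examples and no relations in mapping class groups are needed.
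\end{abstract}

\maketitle

\section{Introduction}

When the fiber genus is at least two, the total space of a surface bundle or a Lefschetz fibration\footnote{Fibers, bases and total spaces are smooth, closed, connected and oriented. A Lefschetz fibration has at least one critical point, and the word \emph{fibration} alone refers to either kind of map.} over a surface is symplectic, by the work of Thurston and Gompf \cite{Thurston, GS}. Baykur \cite{Baykur} proved that it often fails to be complex, even if its signature is required to be non-zero, and that this happens for infinitely many homotopy types with the same fiber genus $g$ and base genus $h$. His theorem covers bundles with $g \geq 4$, $h \geq 9$; bundles with $g=(4n-2)n^2+1$, $n \geq 2$, $3 \leq h \leq 8$; and Lefschetz fibrations with $g \geq 2$, $h \geq 0$. Our aim is to prove it by simpler means.

The proof in \cite{Baykur} applies two stabilizations, by fiber sums and by section sums, to examples from three sources. The first is the genus three bundle of Endo, Korkmaz, Kotschick, Ozbagci and Stipsicz \cite{EKKOS}, obtained from commutator identities in the mapping class group, evaluations of the Meyer cocycle, and subtraction of Lefschetz fibrations. The second is the family of doubly fibered algebraic surfaces of Bryan and Donagi \cite{BD}. The third is Korkmaz's generalization \cite{Korkmaz} of Matsumoto's relation, and the whole case $h=0$ is quoted from that paper. Baykur and Korkmaz \cite[Remark 13]{BK} later reached all but finitely many of the possible pairs $(g,h)$ for bundles, by feeding new examples into the same stabilizations.

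We use none of these examples. Our starting point is that the double cover construction of Atiyah, Kodaira and Hirzebruch \cite{Atiyah, Kodaira, Hirzebruch}, when carried out smoothly, asks only for a diffeomorphism without fixed points. The quarter turn of a square torus yields one in genus two, and from it we get a single $4$-manifold that fibers both with $(g,h)=(4,9)$ and with $(g,h)=(25,2)$. Adding parallel components to the branch locus gives all larger $g$ (Corollary~\ref{bundles}). The Lefschetz fibrations come from a double cover of $T^2 \x S^2$ (Corollary~\ref{LFs}). In every case, twisting along tori then produces the infinite family (Theorem~\ref{recipe}). The result is the following.

\begin{thm} \label{main}
For each pair $(g,h)$ listed below, there are infinitely many pairwise homotopy inequivalent closed oriented $4$-manifolds of non-zero signature, none of them complex with either orientation, and all of them carrying
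\begin{itemize}
\item[(i)] a $\Sigma_g$-bundle over $\Sigma_h$, where $g \geq 4$ and $h \geq 9$;
\item[(ii)] a $\Sigma_g$-bundle over $\Sigma_h$, where $g \geq 25$ and $h \geq 2$;
\item[(iii)] a relatively minimal genus $g$ Lefschetz fibration over $\Sigma_h$, where $g \geq 2$ and $h \geq 0$.
\end{itemize}
\end{thm}

Since $(4n-2)n^2+1 \geq 25$ for $n \geq 2$, this contains \cite[Theorem 1]{Baykur}. The additional pairs in (ii) are already covered by \cite{BK}, so only the proof is new. The plan of ruling out complex structures by an odd first Betti number, while distinguishing the manifolds by torsion in $H_1$, is that of \cite{OS, Smith, Korkmaz, Baykur}, and its first half goes back to \cite{Thurston}. The twist is the fibered form of Luttinger surgery \cite{Luttinger, ADK}; see \cite{HL} for the effect of torus surgeries on homology. As in \cite{Baykur}, we rely on Kodaira's classification of complex surfaces, which is the only deep result we quote.

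\section{Constructions}

We write $\eu$ for the Euler characteristic and $\sigma$ for the signature. Our obstruction is a variant of the one in \cite{OS, Baykur}, put in a form that needs no minimality hypothesis.

\begin{lem} \label{obstruction}
A closed oriented $4$-manifold $X$ with $b_1(X)$ odd and $\eu(X) > |\sigma(X)|$ has no complex structure with either orientation.
\end{lem}

\begin{proof}
It suffices to see that $\eu + \sigma = 4\chi(\OO)$ vanishes for each compact complex surface with odd $b_1$. Blowing down changes neither $b_1$ nor $\eu+\sigma$, so we may take the surface to be minimal. By Kodaira's classification (\cite[Chapter VI]{BHPV}, \cite[Theorem 1.38]{ABCKT}), it is then of class VII, with $q=1$ and $p_g=0$, or elliptic, with $c_1^2=\eu=0$. In both cases $\chi(\OO)=1-q+p_g=(c_1^2+\eu)/12$ is zero.
\end{proof}

Next we describe the twist. Let $f\colon X \to \Sigma_h$ be a fibration. Call an embedded torus $T \subset X$ \emph{fibered} if $f$ maps it submersively onto an embedded circle $\gamma$ of regular values. Then $T$ has angular coordinates $(\theta, s)$ in which $f$ depends only on $s$, and we call a $\theta$-circle $\lambda$ its \emph{fiber curve}. Thickening along the fibers gives a collar $T \x [0,1] \subset f^{-1}(\gamma)$ on which $f$ still depends only on $s$. Define a diffeomorphism $\tau$ of $f^{-1}(\gamma)$ by
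\[
\tau(\theta, s, t) = (\theta + 2\pi \beta(t),\, s,\, t)
\]
on the collar and by the identity elsewhere, where $\beta$ is smooth, equal to $0$ near $t=0$, and equal to $1$ near $t=1$. The \emph{$m$-fold twist along $T$} cuts $X$ along $f^{-1}(\gamma)$ and reglues by $\tau^m$.

Since $f \tau=f$, the result is a fibration over $\Sigma_h$ with the same regular and singular fibers. Since $\tau$ is supported in the collar, the total space changes by removing a tubular neighborhood $T \x D^2$ and gluing it back. If $\mu$ is the old meridian of $T$, the new one is homologous to $\mu + m\lambda$, for a suitable orientation of $\lambda$. In particular $\eu$ is unchanged, and so is $\sigma$ by Novikov additivity.

The manifolds to be twisted will come from the following classical fact \cite{Hirzebruch}. If $D$ is a closed oriented surface embedded in a closed oriented $4$-manifold $M$, and $[D]=0$ in $H_2(M;\Z_2)$, then there is a double cover $X \to M$ branched along $D$, and
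\begin{equation} \label{signature}
\sigma(X) = 2\sigma(M) - \tfrac{1}{2}\, D^2 .
\end{equation}

\begin{example}[Branch loci] \label{loci}
Multiplication by $i$ on the torus $\C/\Z[i]$ has exactly two fixed points. Remove small round disks about them and join the two boundary circles by a tube $S^1 \x [0,1]$, to get an oriented surface $\Sigma$ of genus two. The ends of the tube have opposite boundary orientations, so in the $S^1$ coordinate they are rotated by $\pi/2$ and $3\pi/2$. Extend the map over the tube by rotating $S^1 \x \{t\}$ through an angle that increases smoothly from $\pi/2$ to $3\pi/2$ and is constant near the ends. We obtain an orientation preserving diffeomorphism $\phi$ of $\Sigma$ \emph{without fixed points}. Let $c$ be a circle of the tube that is rotated by $\pi$. It is non-separating, so there is a smooth retraction $r\colon \Sigma \to c$.

Let $p\colon \St \to \Sigma$ be the covering with deck group $H_1(\Sigma;\Z_2)/\langle [c] \rangle \cong \Z_2^3$. It has degree $8$, so $\St$ has genus $9$. The curve $c$ lifts to a closed curve $\tilde c$, which we identify with $c$ through $p$. Put
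\[
D_0 = \operatorname{graph}(p) \sqcup \operatorname{graph}(\phi p) \subset \St \x \Sigma .
\]
The normal bundle of each graph is a degree $8$ pull-back of $T\Sigma$, so $D_0^2=-32$. The image of $p_*$ in $H_1(\Sigma;\Z_2)$ is spanned by $[c]$, which $\phi$ fixes. Hence $p$ and $\phi p$ induce the same map on $\Z_2$-homology. By the K\"unneth formula their graphs are homologous mod $2$, that is, $[D_0]=0$ mod $2$.

For $0<\theta<\pi$, consider also the graphs
\begin{align*}
A_\theta &= \{ (y,\, r(p(y))+\theta) : y \in \St \} \subset \St \x c, \\
B_\theta &= \{ (r(x)+\theta,\, x) : x \in \Sigma \} \subset \tilde c \x \Sigma .
\end{align*}
The $A_\theta$ are pairwise disjoint and isotopic, so they have square zero, and the same holds for the $B_\theta$. As $\phi$ preserves each circle $S^1 \x \{t\}$ of the tube,
\begin{equation} \label{tube}
\text{for } (y,x) \in D_0, \qquad x \in S^1 \x \{t\} \iff p(y) \in S^1 \x \{t\} .
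\end{equation}
So at a point of $D_0$ lying on $A_\theta$ or $B_\theta$, both $x$ and $p(y)$ would be on $c$. Their difference would be $0$ or $\pi$, and also $\pm\theta$, which is impossible. Thus $A_\theta$ and $B_\theta$ miss $D_0$.
\end{example}

All three parts of Theorem~\ref{main} will follow from the next criterion, with $k=1$ or $2$.

\begin{thm} \label{recipe}
Let $f\colon X \to \Sigma_h$ be a fibration with $\eu(X)>|\sigma(X)|$. Let $T_1, \dots, T_k$, $k \geq 1$, be fibered tori over disjoint circles, with fiber curves $\lambda_1, \dots, \lambda_k$. Assume that the $T_i$ are linearly independent in $H_2(X;\Q)$, that the $\lambda_i$ are linearly independent in $H_1(X;\Q)$, and that $b_1(X)-k$ is odd. For $m \geq 1$, let $X_m$ be the result of the $m$-fold twist along every $T_i$. Then $\sigma(X_m)=\sigma(X)$, no $X_m$ is complex with either orientation, and the $X_m$ represent infinitely many homotopy types.
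\end{thm}

\begin{proof}
Let $W$ be the complement of tubular neighborhoods of the tori, and let $\mu_i$ be the meridians. Then
\[
H_1(X) = H_1(W)/\langle \mu_i \rangle, \qquad H_1(X_m) = H_1(W)/\langle \mu_i + m\lambda_i \rangle .
\]
By Poincar\'e duality, for each $i$ there is a closed oriented surface in $X$ whose intersection number with $T_j$ is non-zero exactly when $j=i$. Its part in $W$ shows that $\mu_i$ is torsion in $H_1(W)$. Therefore $H_1(X_m;\Q)=H_1(X;\Q)/\langle \lambda_i \rangle$ has odd dimension $b_1(X)-k$. Twisting preserves $\eu$ and $\sigma$, so Lemma~\ref{obstruction} applies to $X_m$.

In $H_1(X_m)$ we have $m\lambda_1=-\mu_1$, so $\lambda_1$ has some finite order $N$. Write $N\lambda_1=\sum n_i(\mu_i+m\lambda_i)$ in $H_1(W)$ with $n_i \in \Z$. Mapping to $H_1(X;\Q)$ gives $N=n_1 m$, whence $N \geq m$. So the torsion subgroups of the $H_1(X_m)$ have unbounded orders.
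\end{proof}

Parts (i) and (ii) of Theorem~\ref{main} correspond to the two projections of $\St \x \Sigma$.

\begin{cor} \label{bundles}
Suppose that $g \geq 4$ and $h \geq 9$, or that $g \geq 25$ and $h \geq 2$. Then infinitely many homotopy types are realized by $\Sigma_g$-bundles over $\Sigma_h$ that have signature $16$ and are not complex with either orientation.
\end{cor}

\begin{proof}
For $j \geq 0$, let $D$ be the union of $D_0$ with either $2j$ of the $A_\theta$ or $2j$ of the $B_\theta$. Then $[D]=0$ mod $2$ and $D^2=-32$, so by \eqref{signature} there is a double cover $X \to \St \x \Sigma$ branched along $D$, with $\sigma(X)=16$. Let $f$ be its composition with the projection to $\St$ in the first case, and to $\Sigma$ in the second. This projection restricts to an unbranched covering on $D$, so $f$ is a submersion, hence a surface bundle. Its fiber is a double cover of $\Sigma$ branched at $2+2j$ points in the first case, and of $\St$ branched at $16+2j$ points in the second. By the Riemann--Hurwitz formula,
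\[
(g,h) = (4+j,\, 9) \qquad \text{or} \qquad (g,h) = (25+j,\, 2).
\]

Let $a \subset \Sigma$ be a non-separating curve of the holed torus, away from the tube, and let $b \neq c$ be a circle of the tube. They are independent in $H_1(\Sigma;\Q)$, so components $\tilde a$, $\tilde b$ of their preimages are independent in $H_1(\St;\Q)$. The tori $\tilde a \x b$ and $\tilde b \x a$ miss $D_0$ by \eqref{tube}. They also miss $\St \x c$ and $\tilde c \x \Sigma$, hence all of $D$. Choose components $T_1$, $T_2$ of their respective preimages in $X$. For either projection, these are fibered tori over disjoint circles. The two tori are rationally independent, and so are their two fiber curves, because their images in $\St \x \Sigma$ are.

To reach any larger $h$, take the fiber sum of $X$ with a product bundle, away from the two circles. The signature stays $16$ by Novikov additivity. Both independence properties persist, as one sees by collapsing the new handles of the base to map back to $X$. Now $\eu = 4(g-1)(h-1) \geq 96 > 16$, and Theorem~\ref{recipe} applies to $T_1$ if $b_1$ is even, and to $T_1, T_2$ if $b_1$ is odd.
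\end{proof}

\begin{rk}
The untwisted bundle with $(g,h)=(25,2)$ has the same genera and signature as the smallest example in \cite{BD}. For holomorphic constructions from fixed point free automorphisms of curves, see \cite{BDS, LLR}. What we gain by leaving the holomorphic category is the invariant tube, which keeps the degree of $p$ down to $8$ and supplies both the extra branch components and the tori.
\end{rk}

It remains to prove part (iii). Over the sphere, Ozbagci and Stipsicz \cite{OS} treated $g=2$ by twisted fiber sums of Matsumoto's fibration \cite{Matsumoto}, Smith \cite{Smith} found similar examples, and Korkmaz \cite{Korkmaz} treated all $g \geq 2$. The arguments in \cite{OS, Korkmaz} compute fundamental groups from complete lists of vanishing cycles. Our examples are also twisted fiber sums, and they are modeled on the well-known description of Matsumoto's fibration as a double cover of $T^2 \x S^2$. With Theorem~\ref{recipe}, however, all we need to know about the vanishing cycles is that one of them is non-separating.

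\begin{cor} \label{LFs}
Suppose that $g \geq 2$ and $h \geq 0$. Then infinitely many homotopy types are realized by relatively minimal genus $g$ Lefschetz fibrations over $\Sigma_h$ that have signature $-8(g-1)$ and are not complex with either orientation.
\end{cor}

\begin{proof}
Take an elliptic curve $E$ with a simply branched holomorphic map $u\colon E \to \CP^1$ of degree $2g-2$, unbranched over $0$ and $\infty$. It has $4g-4$ critical points, with distinct critical values. Choose a line bundle $L$ with $L^2=u^*\OO(1)$, and write $u=s_0/s_1$ with $s_0,s_1 \in H^0(L^2)$. The equation
\[
w^2 = s_0(x)-z^2 s_1(x), \qquad w \in L \boxtimes \OO(1),
\]
defines a projective surface $Y$, which is a double cover of $E \x \CP^1$ branched along the smooth curve $D=\{u(x)=z^2\}$. This curve has degrees $2$ and $2g-2$ over the two factors, so $D^2=8(g-1)$ and $\sigma(Y)=-4(g-1)$ by \eqref{signature}.

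The regular fiber $F$ of $z\colon Y \to \CP^1$ is a double cover of $E$ branched at $2g-2$ points, so it has genus $g$. The critical points of $z$ lie over the $8(g-1)$ points $(x_0,z_0) \in D$ with $x_0$ critical for $u$. Near such a point there are local coordinates $\xi$ on $E$ and $\zeta$ on $\CP^1$ with $\xi^2=u(x)-z_0^2$ and $\zeta=z^2-z_0^2$. After rescaling $w$, the equation reads $\zeta=\xi^2-w^2$. Thus $Y \to \CP^1$ is a Lefschetz fibration. It is relatively minimal, since every component of a fiber maps onto $E$. The fiber over $z_0$ is reducible only if $s_0-z_0^2s_1$ is the square of a section of $L$. As $s_0-z_0^2s_1$ has a double zero at $x_0$ and otherwise only simple zeros, this forces $L \cong \OO(x_0)$, which holds for at most one $x_0$. So some singular fiber is irreducible, and its vanishing cycle is non-separating.

Trivialize $Y$ as $F \x \Delta$ over a closed disk $\Delta$ of regular values. Let $f\colon X \to \Sigma_h$ be the pull-back of $Y$ under a double cover $\Sigma_h \to \CP^1$ branched at $2h+2$ interior points of $\Delta$. Then $X$ is a smooth projective surface, so $b_1(X)$ is even. It is a double cover of $Y$ branched along regular fibers, and $f$ is a Lefschetz fibration with $16(g-1)$ critical points. Hence
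\[
\sigma(X)=-8(g-1), \qquad \eu(X)=4(g-1)(h-1)+16(g-1) > |\sigma(X)| .
\]

Join the critical value of an irreducible singular fiber to a branch point by an embedded arc that crosses $\partial\Delta$ once and avoids the other critical values and branch points. Take a Lefschetz thimble over this arc which, over $\Delta$, is the product of the arc with a non-separating curve $v \subset F$. Its preimage in $X$ is a sphere $S$. If $\gamma \subset \Sigma_h$ is one of the two lifts of $\partial \Delta$, then $S$ crosses $f^{-1}(\gamma)=F \x \gamma$ in a single copy of $v$.

The classes orthogonal to $v$ and the classes that vanish in $H_1(E;\Q)$ form two proper subspaces of $H_1(F;\Q)$. Choose a primitive integral class outside both, represent it by a simple closed curve $\lambda$, and let $T$ be the fibered torus $\lambda \x \gamma$. Then $[T] \neq 0$ in $H_2(X;\Q)$, because $S \cdot T=\pm\, v \cdot \lambda \neq 0$. Also $[\lambda] \neq 0$ in $H_1(X;\Q)$, because its image under $X \to E$ is non-zero. Theorem~\ref{recipe} now applies with $k=1$.
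\end{proof}

Corollaries \ref{bundles} and \ref{LFs} together prove Theorem~\ref{main}.

\end{document}
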